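\documentclass[10pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{conj}{Conjecture}
\newtheorem{prob}{Problem}
\newtheorem{example}{Example}

\renewcommand{\Re}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbf K}
\newcommand{\LL}{\mathbf L}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\Sx}{\mathbf S}
\newcommand{\TT}{\mathbf T}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\vv}{\mathbf v}
\newcommand{\pp}{\mathbf p}
\newcommand{\cc}{\mathbf c}
\newcommand{\ee}{\mathbf e}
\newcommand{\oo}{\mathbf o}

\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{On the covering radius of lattice polytopes with several interior lattice points}
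\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The covering radius of a convex body $\KK$ in $\Re^d$ is the least $\mu$ for which the integer translates of $\mu\KK$ cover $\Re^d$. Codenotti, Santos and Schymura conjectured that a lattice polytope with $k\ge 1$ interior lattice points has covering radius at most $\frac{d-1}{2}+\frac{1}{k+1}$, with equality only for certain direct sums. For $k\ge 2$ this was known only in the plane. We prove that $m$ collinear interior lattice points force the covering radius to be at most $\frac{d-1}{2}+\frac{1}{m+1}$, which is sharp for all $d$ and $m$. We deduce the conjectured inequality in every dimension for $k=2$ and for all $k>4^d$. On the other hand, we show that the conjectured list of equality cases is incomplete for every $k$ and every $d\ge 5$. We also prove the conjecture of the same authors that bounds the covering radius of a simplex by its discrete surface area. The first inequality remains open for some polytopes with $3\le k\le 4^d$.
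\end{abstract}

\section{Introduction}

We write $\oo$ for the origin of $\Re^d$, $\ee_1,\ldots,\ee_d$ for its standard basis, and $\{t\}$ for the fractional part of $t\in\Re$. A \emph{lattice polytope} is a $d$-dimensional convex polytope with vertices in $\Z^d$. Two lattice polytopes are \emph{equivalent} if an affine automorphism of $\Z^d$ maps one onto the other. The symbol $\Vol$ stands for volume normalized so that a unimodular simplex has volume $1$. For faces and projections it refers to the induced lattice. If $\oo$ is interior to a convex body $\KK$, then the \emph{gauge} of $\KK$ is $\varphi(\xx)=\min\{h\ge 0\ |\ \xx\in h\KK\}$. If $\KK\subset\Re^a$ and $\LL\subset\Re^b$ both contain the origin, then their \emph{direct sum} $\KK\oplus\LL\subset\Re^{a+b}$ is the convex hull of $\KK\times\{\oo\}$ and $\{\oo\}\times\LL$. Finally, $\TT_l=\conv\{\ee_1,\ldots,\ee_l,-\ee_1-\ldots-\ee_l\}\subset\Re^l$.

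Kannan and Lov\'asz \cite{KL} studied how much a convex body has to be dilated for its lattice translates to meet every affine subspace of a given dimension. Hyperplanes lead to non-separable arrangements, and points lead to the following classical quantity.

\begin{defn}
The \emph{covering radius} $\mu(\KK)$ of a convex body $\KK$ in $\Re^d$ is the smallest $\mu>0$ with $\mu\KK+\Z^d=\Re^d$.
\end{defn}

It is known that $\mu(\TT_l)=l/2$ (\cite{GS}) and that $\mu(\KK\oplus\LL)=\mu(\KK)+\mu(\LL)$ (\cite[Corollary 2.2]{CSS}). Hence the simplex $[0,k+1]\oplus\TT_{d-1}$, which has $k$ interior lattice points, has covering radius $\frac{d-1}{2}+\frac1{k+1}$. Codenotti, Santos and Schymura \cite{CSS} showed that in the plane this is the largest possible value.

\begin{thm}[Codenotti--Santos--Schymura]
A lattice polygon with $k\ge 1$ interior lattice points has covering radius at most $\frac12+\frac1{k+1}$.
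\end{thm}

For higher dimensions they proposed the following as Conjecture D of \cite{CSS}.

\begin{conj}[Codenotti--Santos--Schymura (2019)]\label{conj:k}
If $\PP$ is a lattice polytope in $\Re^d$ with $k\ge 1$ interior lattice points, then
\begin{equation}\label{eq:main}
\mu(\PP)\le \frac{d-1}{2}+\frac1{k+1}.
\end{equation}
Equality holds exactly for the polytopes obtained by direct sums and translations from the simplices $\TT_l$ and, if $k\ge 2$, the segment $[0,k+1]$.
\end{conj}

Besides the planar case, \cite{CSS} settles the case $d=3$, $k=1$, including equality. It also shows that for $k=1$ inequality (\ref{eq:main}) is equivalent to a conjecture of Gonz\'alez Merino and Schymura \cite{GS}, for which Krivoku\'ca \cite{Kr} has recently given upper bounds. We know of no earlier proof of (\ref{eq:main}) for any pair $k\ge 2$, $d\ge 3$. The central conjecture of \cite{CSS}, called Conjecture C there, is a discrete version of an inequality of Hadwiger \cite{Ha}.

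\begin{conj}[Codenotti--Santos--Schymura (2019)]\label{conj:surf}
Let $\Sx=\conv\{\vv_0,\ldots,\vv_d\}$ be a simplex in $\Re^d$ with $\oo$ in its interior, such that each line $\Re\vv_i$ contains a non-zero lattice point. If $\pi_i$ is the projection along $\Re\vv_i$, then
$$\mu(\Sx)\le \frac{\sum_{i=0}^d\Vol(\pi_i(\Sx))}{2\Vol(\Sx)}.$$
\end{conj}

In \cite{CSS} this is proved for $d=2$ and for a special family of simplices, and in general up to a factor of $2$.

We begin by disproving the equality part of Conjecture~\ref{conj:k}, for $k=1$, $d\ge4$ and for $k\ge 2$, $d\ge 5$. Then we bound $\mu(\PP)$ in terms of the volumes of the facets of $\PP$. This gives (\ref{eq:main}) whenever no two interior lattice points have the same distance from a facet. The case $k=1$ of (\ref{eq:main}) is a by-product, but our concern is $k\ge 2$. Our main result, Theorem~\ref{thm:collinear}, states that $m$ collinear interior lattice points imply $\mu(\PP)\le\frac{d-1}{2}+\frac1{m+1}$. It proves (\ref{eq:main}) for $k=2$, and we use it to prove (\ref{eq:main}) for all $k>4^d$. In the last section we prove Conjecture~\ref{conj:surf} in full.

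Lemma~\ref{lem:saw} uses an averaging step from the proof by Bezdek and L\'angi \cite{BL} of the Goodman--Goodman covering theorem \cite{GG} in normed spaces. There a covering problem is reduced to intervals on a line, and the positions of the intervals are averaged with their lengths as weights. We take such a weighted average over the jumps of a sawtooth function in Section~\ref{sec:surf}. In Section~\ref{sec:collinear} we combine a weighted sum over parallel chords with the counting of lattice points in fundamental parallelepipeds, which is standard in Ehrhart theory (see \cite{St}).

We do not prove (\ref{eq:main}) in full. What is left of it is the following.

\begin{prob}
Decide whether (\ref{eq:main}) holds if $d\ge 3$, $3\le k\le 4^d$, the interior lattice points of $\PP$ are not collinear, and two of them have the same distance from some facet of $\PP$.
\end{prob}

For given $d$ and $k\ge1$ there are only finitely many lattice polytopes up to equivalence (\cite{LZ}). So our results show that in each dimension (\ref{eq:main}) has at most finitely many exceptions.

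\section{Counterexample to the equality part of Conjecture~\ref{conj:k} in $\Re^d$, $d\ge 4$}

\begin{thm}\label{thm:counter}
Let $k=1$ and $d\ge 4$, or let $k\ge 2$ and $d\ge 5$. Then there is a lattice simplex in $\Re^d$ with exactly $k$ interior lattice points that gives equality in (\ref{eq:main}), but is not equivalent to any of the polytopes listed in Conjecture~\ref{conj:k}.
\end{thm}

\begin{example}\label{ex:ecs}
Let $d\ge 4$. Choose $r\in\{1,2\}$ such that $N=d+1+r$ is even. Partition $\Z$ into $r$ residue classes modulo $N/2$ and $N-2r$ residue classes modulo $N$. Denote these $d+1$ classes by $a_i+q_i\Z$, $i=0,1,\ldots,d$, where $q_0=N$. Put $\beta_i=N/q_i$, and
$$\vv_i=\ee_i\quad (i=1,\ldots,d),\qquad \vv_0=-\sum_{i=1}^d\beta_i\ee_i,\qquad \Sx_d=\conv\{\vv_0,\ldots,\vv_d\}.$$
For instance, $\Sx_4=\conv\{\ee_1,\ee_2,\ee_3,\ee_4,-(2,1,1,1)\}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
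The linear relations among the $\vv_i$ are the multiples of $\sum_i\beta_i\vv_i=\oo$, and $\Vol(\Sx_d)=\sum_i\beta_i=N$. The linear functional $\sum_i r_i\vv_i\mapsto\sum_i r_i-q_jr_j$ is well defined, integral on $\Z^d$, and equal to $1$ on the facet opposite to $\vv_j$. So the gauge of $\Sx_d$ is integral on $\Z^d$, and $\oo$ is the only interior lattice point.

Let $\xx=-\sum_i (a_i/q_i)\vv_i$, and suppose that a point of $\xx+\Z^d$ lies in $h\Sx_d$. Write it as $\sum_i r_i\vv_i$ with $r_i\ge 0$ and $\sum_i r_i=h$. Since the $\vv_i$ generate $\Z^d$, there is an $s\in\Re$ with $r_i\equiv (s-a_i)/q_i \pmod 1$ for all $i$. Thus
$$h\ge f(s):=\sum_{i=0}^d\left\{\frac{s-a_i}{q_i}\right\}.$$
The function $f$ has slope $\sum_i 1/q_i=1$, and it drops by exactly $1$ at each integer, because the classes partition $\Z$. Its mean value is $\frac{d+1}{2}$. Hence $f(s)=\frac d2+\{s\}$, a classical identity for such partitions (cf.\ \cite{Fr}). So $\mu(\Sx_d)\ge d/2$, and Theorem~\ref{thm:facets} below gives $\mu(\Sx_d)=d/2$.

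Normalized volume is multiplicative under direct sums, and $\Vol(\TT_l)=l+1$. Therefore a $d$-polytope built from the simplices $\TT_l$ has volume $\prod_j(l_j+1)$ with $\sum_jl_j=d$. This product is either $d+1$ or at least $2d$. As $d+1<N<2d$, the case $k=1$ is proved.

For $k\ge 2$ and $d\ge 5$ take the simplex $[0,k+1]\oplus\Sx_{d-1}$. It has exactly $k$ interior lattice points, covering radius $\frac1{k+1}+\frac{d-1}{2}$, and volume $(k+1)\Vol(\Sx_{d-1})$. By additivity, a listed polytope with this covering radius involves exactly one copy of $[0,k+1]$. Its volume is then $(k+1)\prod_j(l_j+1)$ with $\sum_jl_j=d-1$, which is a different number by the previous paragraph.
\end{proof}

\section{Upper bounding $\mu(\PP)$ by the lattice surface area of $\PP$}

\begin{thm}\label{thm:facets}
Let $\PP$ be a lattice polytope in $\Re^d$, $d\ge 2$, with $k\ge 1$ interior lattice points. Then
$$\mu(\PP)\le\frac{d-1}{2}+\frac{\sum_F\Vol(F)}{2\Vol(\PP)},$$
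where $F$ runs over the facets of $\PP$. If no two interior lattice points have the same distance from a facet, then (\ref{eq:main}) holds.
\end{thm}

We need two lemmas, both of which are used again in the next section.

\begin{lem}\label{lem:equi}
Let $\Lambda$ be a sublattice of $\Z^n$ of finite index $D$. Let $f$ be a linear functional that is integral on $\Lambda$, and define the positive integer $q$ by $f(\Z^n)+\Z=\frac1q\Z$. Let $X$ be a subset of a translate of $\Z^n$ whose points are pairwise incongruent modulo $\Lambda$, and let $\xi\in\Re$. Then for some $\theta\in[0,\frac1q)$ the function $\{f+\xi\}$ takes on $X$ only the values $\theta+\frac jq$, $j=0,1,\ldots,q-1$, each at most $D/q$ times. If $X$ has $D$ points, then each value is taken exactly $D/q$ times.
\end{lem}

\begin{proof}
The functional $f$ induces a surjective homomorphism $\Z^n/\Lambda\to\frac1q\Z/\Z$, and each of its fibers has $D/q$ elements.
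\end{proof}

Let $\QQ$ be a lattice polytope in $\Re^n$, $n\ge1$, with $\oo$ in its interior and with gauge $\varphi$. Fix a triangulation of $\bd\QQ$ into lattice simplices. To each of its simplices $\Delta=\conv\{\vv_1,\ldots,\vv_n\}$ we assign the open parallelepiped
$$\Pi_\Delta=\Big\{\sum_{i=1}^n t_i\vv_i\ \Big|\ 0<t_i<1\Big\},$$
on which $\varphi=\sum_it_i$. These parallelepipeds are pairwise disjoint. We call a translate $\Gamma$ of $\Z^n$ \emph{generic} if it misses the hyperplanes spanned by their facets. Almost every translate is generic.

\begin{lem}\label{lem:mean}
If $\Gamma$ is generic, then the set $G=\Gamma\cap\bigcup_\Delta\Pi_\Delta$ has $\Vol(\QQ)$ points, and the mean of $\varphi$ on $G$ is $n/2$.
\end{lem}

\begin{proof}
Let $D=|\det(\vv_1,\ldots,\vv_n)|$. The set $\Gamma\cap\Pi_\Delta$ contains exactly one point from each of the $D$ classes of $\Gamma$ modulo the lattice generated by $\vv_1,\ldots,\vv_n$. The numbers $D$ add up to $\Vol(\QQ)$.

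Fix $i$, and let $R$ be the face of $\Delta$ opposite to $\vv_i$. Let $u$ be the primitive integral functional that vanishes on $R$ and has $q:=u(\vv_i)>0$. Then $t_i=u/q$. The number $w_R=D/q$ is the index in $\Z^n\cap\ker u$ of the lattice generated by the vertices of $R$, so it depends only on $R$. On $\Gamma$ the function $\{u\}$ has a constant value $\eta\in(0,1)$. By Lemma~\ref{lem:equi}, the sum of $t_i$ over $\Gamma\cap\Pi_\Delta$ is
$$w_R\sum_{j=0}^{q-1}\frac{\eta+j}{q}=\frac D2+w_R\Big(\eta-\frac12\Big).$$
The face $R$ belongs to exactly one other simplex of the triangulation. For that simplex $u$ is replaced by $-u$, and $\eta$ by $1-\eta$. So the last terms cancel in pairs when we sum over all $\Delta$ and $i$, and the total is $\frac n2\Vol(\QQ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:facets}]
We may assume that $\oo$ is interior to $\PP$, and we use the above notation with $\QQ=\PP$. Let $0<\mu<\mu(\PP)$. The complement of $\mu\PP+\Z^d$ is open and non-empty, so there is a generic $\Gamma$ on which $\varphi>\mu$.

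Let $\Delta$ lie in the facet $F$, and let $\delta_F$ be the lattice distance of $F$ from $\oo$. Then $\Gamma\cap\Pi_\Delta$ has $\delta_F\Vol(\Delta)$ points. On $\Pi_\Delta$ the gauge is a primitive integral functional divided by $\delta_F$. Since $\varphi-\mu\ge\{\varphi-\mu\}$ on $\Gamma$, Lemma~\ref{lem:equi} with $q=\delta_F$ shows that the sum of $\varphi-\mu$ over $\Gamma\cap\Pi_\Delta$ is at least $\frac12(\delta_F-1)\Vol(\Delta)$. By Lemma~\ref{lem:mean} and the identity $\sum_F\delta_F\Vol(F)=\Vol(\PP)$,
$$\Big(\frac d2-\mu\Big)\Vol(\PP)\ge\frac12\Vol(\PP)-\frac12\sum_F\Vol(F).$$
Letting $\mu\to\mu(\PP)$ gives the first assertion.

The same identity holds with the distances measured from any interior lattice point. Add these $k$ identities. If the $k$ distances from each facet are distinct, then their sum is at least $1+2+\ldots+k$. Hence $k\Vol(\PP)\ge\frac{k(k+1)}{2}\sum_F\Vol(F)$, and (\ref{eq:main}) follows.
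\end{proof}

\begin{rem}
Theorem~\ref{thm:facets} gives (\ref{eq:main}) for every lattice simplex with unimodular facets. Indeed, if two interior lattice points have the same distance from such a facet, then their difference is an integral combination of its edge vectors. So their barycentric coordinates differ by integers, and the two points coincide.
\end{rem}

\section{A proof of (\ref{eq:main}) for collinear interior lattice points in $\Re^d$}\label{sec:collinear}

Theorem~\ref{thm:facets} does not suffice even for $k=2$. For the prism $[0,3]\times\TT_{d-1}$, for example, it gives only $\frac d2-\frac1{6d}$ instead of $\frac d2-\frac16$. The obstacle is the facets parallel to the line through the two interior points. The proof of the next theorem makes no use of these facets.

\begin{thm}\label{thm:collinear}
If the interior of a lattice polytope $\PP$ in $\Re^d$ contains $m\ge 2$ collinear lattice points, then
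$$\mu(\PP)\le\frac{d-1}{2}+\frac1{m+1}.$$
In particular, (\ref{eq:main}) holds for $k=2$ in every dimension.
\end{thm}

\begin{proof}
The case $d=1$ is obvious, so let $n=d-1\ge 1$ and write $\Re^d=\Re^n\times\Re$. Passing to an equivalent polytope, we may assume that $(\oo,1),\ldots,(\oo,m)$ are interior to $\PP$. Let $\pi$ be the projection onto $\Re^n$. Then $\QQ=\pi(\PP)$ is a lattice polytope with $\oo$ in its interior. Let $\varphi$ be its gauge.

Let $0<\mu<\mu(\PP)$. As in the previous proof, there are a generic translate $\Gamma$ of $\Z^n$ and a number $\xi$ such that $\Gamma\times(\xi+\Z)$ misses $\mu\PP$. Put
$$E=\{\yy\in\Gamma\ |\ \varphi(\yy)<\mu\},\qquad e(\yy)=\mu-\varphi(\yy).$$
By Lemma~\ref{lem:mean},
\begin{equation}\label{eq:lower}
\sum_{\yy\in E}e(\yy)\ \ge\ \sum_{\yy\in G}\big(\mu-\varphi(\yy)\big)=\Big(\mu-\frac n2\Big)\Vol(\QQ).
\end{equation}
So it is enough to show that
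\begin{equation}\label{eq:upper}
\sum_{\yy\in E}e(\yy)\le\frac{\Vol(\QQ)}{m+1}.
\end{equation}

Call a facet of $\PP$ \emph{upper} or \emph{lower} if the last coordinate of its outer normal is positive or negative, respectively. For such a facet $F$, let $f_F$ be the linear functional on $\Re^{n+1}$ with $f_F(\yy,1)=z$ for all $(\yy,z)\in F$. Define the positive integer $q_F$ by $f_F(\Z^{n+1})+\Z=\frac1{q_F}\Z$. If $F$ is upper, then $f_F(\oo,1)$ is a multiple of $1/q_F$ larger than $m$. Together with the analogous statement for a lower facet $F'$, this gives
\begin{equation}\label{eq:slope}
f_F(\oo,1)\ge m+\frac1{q_F},\qquad f_{F'}(\oo,1)\le 1-\frac1{q_{F'}}.
\end{equation}
Moreover, $f_F\ge f_{F'}$ on the cone $C=\{(\yy,h)\ |\ \varphi(\yy)\le h\}$, because the chord of $h\PP$ above $\yy$ lies between these two values.

Triangulate the upper and the lower facets into lattice simplices. The projections of the upper simplices tile $\QQ$, and so do those of the lower ones. Assign to each $\yy\in E$ one upper simplex $\Delta\subseteq F$ and one lower simplex $\Delta'\subseteq F'$ such that $\yy\in\mu\pi(\Delta)\cap\mu\pi(\Delta')$. The chord of $\mu\PP$ above $\yy$ is then the interval $[f_{F'}(\yy,\mu),f_F(\yy,\mu)]$. It lies strictly between two consecutive points of $\xi+\Z$, and the gaps above and below it are
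$$g(\yy)=\{\xi-f_F(\yy,\mu)\},\qquad g'(\yy)=\{f_{F'}(\yy,\mu)-\xi\}.$$
The two gaps and the length of the chord add up to $1$. Now write $(\yy,\mu)=(\yy,\varphi(\yy))+e(\yy)(\oo,1)$, where the first term lies in $C$. By (\ref{eq:slope}), the length of the chord is at least $(A_F+A_{F'})e(\yy)$, where
$$A_F=\frac{m-1}{2}+\frac1{q_F}.$$
Dropping $\yy$ from the notation, we obtain
\begin{equation}\label{eq:chord}
g+g'+(A_F+A_{F'})\,e\le 1.
\end{equation}
Since $m\ge 2$, it follows that $e<1$ everywhere on $E$.

We give inequality (\ref{eq:chord}) the weight $e$ and complete the squares:
\begin{equation}\label{eq:split}
e\ \le\ e\,(1-g-A_Fe)+e\,(1-g'-A_{F'}e)\ \le\ \frac{(1-g)^2}{4A_F}+\frac{(1-g')^2}{4A_{F'}}.
\end{equation}
The first term on the right depends only on the upper end of the chord, and the second only on the lower end. Hence the two terms can be summed over different triangulations.

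Fix an upper simplex $\Delta\subseteq F$, and let $E_\Delta$ be the set of points of $E$ to which it is assigned. Let $\vv_0,\ldots,\vv_n$ be the vertices of $\pi(\Delta)$. The vectors $(\vv_i,1)$ generate a sublattice $\Lambda$ of $\Z^{n+1}$ of index $D=\Vol(\pi(\Delta))$, and $f_F$ is integral on $\Lambda$. For $\yy\in E_\Delta$ write $(\yy,\mu)=\sum_it_i(\vv_i,1)$ with $t_i\ge 0$. If we had $t_i\ge 1$ for some $i$, then $(\yy-\vv_i,\mu-1)$ would lie in $C$. Then $\yy-\vv_i$ would be a point of $E$ with $e\ge 1$, which is impossible. So all $t_i$ lie in $[0,1)$, and the points $(\yy,\mu)$, $\yy\in E_\Delta$, are pairwise incongruent modulo $\Lambda$. Lemma~\ref{lem:equi}, applied to $-f_F$ with $q=q_F$, yields
$$\sum_{\yy\in E_\Delta}\big(1-g(\yy)\big)^2\le\frac Dq\sum_{j=0}^{q-1}\Big(1-\frac jq\Big)^2=c_qD,\qquad\text{where}\quad c_q=\frac{(q+1)(2q+1)}{6q^2}.$$
We have $c_q\le 1$ and $3c_q=1+\frac3{2q}+\frac1{2q^2}\le 1+\frac2q$. Therefore
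$$(m+1)c_q\le (m-2)+1+\frac2q=2A_F,$$
and so
$$\sum_{\yy\in E_\Delta}\frac{(1-g(\yy))^2}{4A_F}\le\frac{\Vol(\pi(\Delta))}{2(m+1)}.$$
Summing over the upper simplices, we see that the first terms of (\ref{eq:split}) contribute at most $\frac{\Vol(\QQ)}{2(m+1)}$. The same argument applied to the lower simplices, with $f_{F'}$ in place of $-f_F$, gives the same bound for the second terms. This proves (\ref{eq:upper}). By (\ref{eq:lower}) we get $\mu\le\frac n2+\frac1{m+1}$, and we let $\mu\to\mu(\PP)$.
\end{proof}

\begin{rem}
The simplex $[0,m+1]\oplus\TT_{d-1}$ shows that Theorem~\ref{thm:collinear} is sharp for all $d$ and $m$. In particular, the largest covering radius of a lattice polytope in $\Re^d$ with more than one interior lattice point is exactly $\frac d2-\frac16$.
\end{rem}

\section{A proof of (\ref{eq:main}) in $\Re^d$ whenever $k>4^d$}

\begin{thm}\label{thm:large}
Let $\PP$ be a lattice polytope in $\Re^d$, $d\ge 2$, with $k>4^d$ interior lattice points. Then (\ref{eq:main}) holds. If the interior lattice points are not collinear, then even $\mu(\PP)<\frac{d-1}{2}$.
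\end{thm}

We use the following special case of \cite[Lemma 2.1]{CSS}.

\begin{lem}\label{lem:proj}
Let $\cc\in\Z^d$ be primitive, and let $\pi$ be the projection along $\cc$. If a convex body $\KK$ contains a translate of the segment $[\oo,\ell\cc]$, $\ell>0$, then $\mu(\KK)\le\mu(\pi(\KK))+\frac1\ell$, where $\mu(\pi(\KK))$ refers to the lattice $\pi(\Z^d)$.
\end{lem}

\begin{proof}
Let $\mu=\mu(\pi(\KK))$. The set $\mu\KK+\Z^d$ meets every line parallel to $\cc$ and is invariant under translation by $\cc$. So $\mu\KK+[\oo,\cc]+\Z^d=\Re^d$. Finally, $(\mu+\frac1\ell)\KK$ contains a translate of $\mu\KK+[\oo,\cc]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
By Theorem~\ref{thm:collinear} we may assume that the interior lattice points are not collinear. We use the pigeonhole argument of Rabinowitz \cite{Ra}. Two of these points are congruent modulo $4\Z^d$, so five of them lie on a line. Let $\cc$ be the primitive direction of this line, and let $\pi$ be the projection along $\cc$. It maps the interior lattice points of $\PP$ to interior lattice points of the $(d-1)$-dimensional lattice polytope $\pi(\PP)$, and there are at least two distinct images.

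Suppose that some line parallel to $\cc$ contains seven interior lattice points of $\PP$. Then Lemma~\ref{lem:proj} applies with some $\ell>6$, and Theorem~\ref{thm:collinear} applies to $\pi(\PP)$ with $m=2$. Hence
$$\mu(\PP)<\frac{d-2}{2}+\frac13+\frac16=\frac{d-1}{2}.$$

Otherwise $\pi(\PP)$ has at least $k/6>2^{d-1}$ interior lattice points. Two of them are congruent modulo $2\pi(\Z^d)$, so three of them are collinear. Now Lemma~\ref{lem:proj} with some $\ell>4$ and Theorem~\ref{thm:collinear} with $m=3$ give
$$\mu(\PP)<\frac{d-2}{2}+\frac14+\frac14=\frac{d-1}{2}.$$
\end{proof}

\section{A proof of Conjecture~\ref{conj:surf} in $\Re^d$, $d\ge 2$}\label{sec:surf}

\begin{thm}\label{thm:surf}
Conjecture~\ref{conj:surf} holds for all $d\ge 2$.
\end{thm}

The proof rests on a periodic counterpart of Lemma 3 of \cite{BL}, in which the same weighted centroid of intervals appears.

\begin{lem}\label{lem:saw}
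For $i=0,1,\ldots,d$ let $w_i>0$ and $t_i$ be real numbers, and let $\beta_i$ be a positive integer. Then the function $f(s)=\sum_i w_i\{t_i+\beta_is\}$ satisfies
$$\min f\le\frac12\sum_{i=0}^dw_i-\frac12\cdot\frac{\sum_{i=0}^d\beta_iw_i^2}{\sum_{i=0}^d\beta_iw_i}.$$
\end{lem}

\begin{proof}
The function $f$ has period $1$ and is right-continuous. It has slope $W=\sum_i\beta_iw_i$ between its jumps, so it attains its minimum at a jump. During one period the $i$th summand drops $\beta_i$ times, each time by $w_i$. We perform simultaneous drops one after another, and record the $\nu$th drop by the interval $[x_\nu-\tau_\nu,x_\nu+\tau_\nu]$ that the value of $f$ passes through. Then
$$x_\nu\ge\min f+\tau_\nu,\qquad \sum_\nu2\tau_\nu=W,\qquad \sum_\nu4\tau_\nu^2=\sum_i\beta_iw_i^2.$$
The total change of $f^2/2$ over a period is zero, which means that $W\int_0^1f=\sum_\nu2\tau_\nu x_\nu$. Consequently
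$$\frac12\sum_iw_i=\int_0^1f=\frac{\sum_\nu\tau_\nu x_\nu}{\sum_\nu\tau_\nu}\ge\min f+\frac{\sum_\nu\tau_\nu^2}{\sum_\nu\tau_\nu}=\min f+\frac{\sum_i\beta_iw_i^2}{2W}.$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
Choose $w_i>0$ such that $\pp_i=w_i\vv_i$ is a primitive lattice vector. Since $\oo$ is interior to $\Sx$, there are positive integers $\beta_i$ with $\sum_i\beta_i\pp_i=\oo$. The barycentric coordinates of $\oo$ in $\Sx$ are $\alpha_i=\beta_iw_i/\sum_j\beta_jw_j$.

Let $\xx=\sum_it_i\pp_i$ be any point of $\Re^d$, and let $f$ be the function of Lemma~\ref{lem:saw}. For every $s$,
$$\xx=\sum_i(t_i+\beta_is)\pp_i\in\sum_iw_i\{t_i+\beta_is\}\vv_i+\Z^d\subseteq f(s)\Sx+\Z^d.$$
As $\oo\in\Sx$, Lemma~\ref{lem:saw} implies
$$\mu(\Sx)\le\frac12\sum_{i=0}^d(1-\alpha_i)w_i.$$
The line $\Re\vv_i$ meets the facet opposite to $\vv_i$ at the point $-\frac{\alpha_i}{1-\alpha_i}\vv_i$. So it meets $\Sx$ in a chord of lattice length $\frac1{(1-\alpha_i)w_i}$. Since $\Sx$ is a cone over that facet, $\Vol(\Sx)$ is the product of this length and $\Vol(\pi_i(\Sx))$. Thus $(1-\alpha_i)w_i=\Vol(\pi_i(\Sx))/\Vol(\Sx)$, and the theorem follows.
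\end{proof}

\begin{rem}
In \cite{CSS} the case $k=1$ of Conjecture~\ref{conj:k} is listed as a consequence of Conjecture~\ref{conj:surf}. By Theorems~\ref{thm:counter} and~\ref{thm:surf}, this implication has to be read as referring to inequality (\ref{eq:main}) only.
\end{rem}

\end{document}
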